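\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PN}{\mathcal P(\mathcal N)}

\title{On the Characterization of Distributions by Entropies:\\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear programming bounds for networks see correlated sources only through entropies. Thakor, Chan and Grant showed that, under a bound on the support size, a distribution on $n$ outcomes is determined up to relabelling by the joint entropies of $2^{n-1}-1$ binary auxiliary random variables. Their proof establishes that a competing family of auxiliary variables must realize every binary partition, and then identifies the indicator variables one at a time. This paper replaces both steps by a count of pairs of outcomes. The proof is short and self-contained, and it needs no induction and no ordering of the probabilities. It also gives a stronger result: the $n$ indicator variables alone are enough, for random vectors as well as for scalars.
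\end{abstract}

\section{Introduction}

Whether correlated sources can be delivered over a network depends on their joint distribution. A linear programming bound, however, accepts only constraints on entropies, and many distributions share the same entropies. One remedy is to adjoin auxiliary random variables to the sources and constrain their entropies too. How much of the distribution can be recorded in this way?

Thakor, Chan and Grant \cite[Theorem 9]{TCG13} proved that all of it can, up to relabelling, provided that the support size is bounded. The difficulty is that the entropies do not come with a description of the auxiliary variables. A competing source may produce the same numbers from quite different functions, and this has to be ruled out.

We rule it out by counting. The entropies of the $n$ indicator variables force each pair of competing variables to be the only ones that distinguish some pair of outcomes. There are $\binom n2$ pairs of variables and at most $\binom n2$ pairs of outcomes, so the correspondence is one-to-one. Each variable therefore distinguishes exactly $n-1$ pairs of outcomes, and only an indicator does that. As a by-product, this answers the question in \cite[Conclusion]{TCG16} of whether the exponential number of auxiliary variables can be reduced.

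\subsection*{Organization}
Section \ref{sec:background} recalls the construction of \cite{TCG13} and reviews the known proofs. Section \ref{sec:single} gives the counting argument and deduces the main theorem of \cite{TCG13}, which is Theorem \ref{thm:main} below. Section \ref{sec:vector} treats random vectors.

\section{Background}\label{sec:background}

Let $X$ take values in $\N=\{1,\ldots,n\}$, with $p_i=\Pr(X=i)>0$ for all $i$. Write $\PN$ for the family of nonempty subsets of $\{2,\ldots,n\}$.

\begin{definition}[Partition variables \cite{TCG13}]
For $a\in\PN$, the variable $X^*_a$ equals $1$ if $X\in a$ and $0$ otherwise.
\end{definition}

Suppose that another random variable with at most $n$ outcomes has functions with the same joint entropies as the $X^*_a$. The proof in \cite[Section IV-A]{TCG13} first uses chains of strictly increasing supports to show that these functions are binary. It then shows that they exhaust the binary partitions, a step which uses all $2^{n-1}-1$ of them. Finally it sorts the probabilities and identifies the indicators by induction, through entropy minimization and a case analysis of ties. The same authors returned to the theorem in \cite{TCG16,TCG17}, again with the full family of partitions, and extended it to vectors with arbitrary support. The argument outlined in \cite[Appendix A]{TCG16} streamlines the last stage but keeps all three. We know of no shorter published proof. In a different setting, Li \cite{Li21} defined equality of distributions up to relabelling in the first-order theory of independence.

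We keep the overall plan of \cite{TCG13}, which is to recognize the indicators and then read the probabilities from their entropies. The new ingredient is the way they are recognized, in Proposition \ref{prop:count}. Describing a partition by the pairs it distinguishes is a standard device, developed at length by Ellerman \cite{Ell16}. Proposition \ref{prop:count} is also close in spirit to two classical results that recover a bijection of points from a correspondence of pairs, namely Whitney's theorem on line graphs \cite{Whi32} and the description of the automorphisms of a partition lattice \cite{Ore42}. No result from any of these papers is used in the proofs below.

\section{Distributions from Entropies of Indicators}

\subsubsection*{Notations}
The support of a finite random variable $Y$ is denoted by $\Y$, and its elements are called outcomes. A \emph{pair} is a set of two distinct elements. If $U$ is a function of $Y$, that is, if $H(U|Y)=0$, then $U(y)$ is its value at the outcome $y$. We say that $U$ \emph{separates} the pair $\{y,y'\}$ if $U(y)\ne U(y')$. Two variables are \emph{equivalent} if each is a function of the other. Let $h_b(t)=-t\log t-(1-t)\log(1-t)$.

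We need two elementary facts about entropy.
\begin{itemize}
\item[(F1)] If $U$ and $V$ are functions of $Y$, then $H(U|V)>0$ if and only if some pair in $\Y$ is separated by $U$ but not by $V$.
\item[(F2)] $h_b(s)=h_b(t)$ if and only if $s=t$ or $s+t=1$.
\end{itemize}
The first restates that $H(U|V)=0$ exactly when $U$ is a function of $V$. The second holds because $h_b$ is symmetric about $1/2$ and strictly increasing on $[0,1/2]$.

\subsection{The Case of One Random Variable}\label{sec:single}

\subsubsection{The auxiliary variables}

\begin{definition}[Indicators]
For $i\in\N$, the variable $A_i$ equals $1$ if $X=i$ and $0$ otherwise.
\end{definition}

\begin{proposition}[Three properties]\label{prop:properties}
For all distinct $i,j\in\N$, the choice $B_k=A_k$, $k\in\N$, satisfies
\begin{align}
H(B_i)&=h_b(p_i), \label{eq:value}\\
H(B_i\mid B_k,\ k\ne i)&=0, \label{eq:one}\\
H(B_i\mid B_k,\ k\notin\{i,j\})&>0. \label{eq:two}
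\end{align}
\end{proposition}

\begin{IEEEproof}
Equation \eqref{eq:value} is immediate, and \eqref{eq:one} holds because $\sum_k A_k=1$. The pair $\{i,j\}$ is separated by $A_i$ but by no $A_k$ with $k\notin\{i,j\}$, so (F1) gives \eqref{eq:two}.
\end{IEEEproof}

\subsubsection{Uniqueness of the distribution}

We now show that these three properties determine the distribution. The following proposition is the main step.

\begin{proposition}[Counting pairs]\label{prop:count}
Let $n\ge3$ and $|\Y|\le n$. Suppose that $B_1,\ldots,B_n$ are functions of $Y$ satisfying \eqref{eq:one} and \eqref{eq:two} for all distinct $i,j$. Then there is a bijection $\sigma:\N\to\Y$ such that each $B_i$ is equivalent to the indicator of the event $Y=\sigma(i)$.
\end{proposition}

\begin{IEEEproof}
For each pair in $\Y$, let
\[
D(y,y')=\{k\in\N : B_k(y)\ne B_k(y')\}.
\]
Fix $i\ne j$. By \eqref{eq:two} and (F1), some pair has $i\in D(y,y')\subseteq\{i,j\}$. By \eqref{eq:one} and (F1), $D(y,y')\ne\{i\}$. Hence $D(y,y')=\{i,j\}$. So all $\binom n2$ pairs in $\N$ occur as values of $D$, while $\Y$ contains at most $\binom n2$ pairs. It follows that $|\Y|=n$ and that \emph{$D$ is a bijection from the pairs in $\Y$ onto the pairs in $\N$}.

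The index $i$ lies in $n-1$ pairs in $\N$, so $B_i$ separates exactly $n-1$ pairs in $\Y$. In particular, it is not constant. Let $S\subset\Y$ be the set on which $B_i$ takes one of its values, and let $s=|S|$, so that $1\le s\le n-1$. Then $B_i$ separates every pair with exactly one element in $S$, and the number of these pairs is
\[
s(n-s)=(n-1)+(s-1)(n-s-1).
\]
Therefore $s\in\{1,n-1\}$, and $B_i$ separates no other pair. Thus $B_i$ is constant on $S$ and on $\Y\setminus S$, and one of these sets consists of a single outcome. Call it $\sigma(i)$.

Finally, let $i\ne j$ and take a third index $k$. The pair with $D(y,y')=\{i,k\}$ is separated by $B_i$ but not by $B_j$, so $\sigma(i)\ne\sigma(j)$. As $|\Y|=n$, the map $\sigma$ is a bijection.
\end{IEEEproof}

\begin{theorem}[Indicators suffice]\label{thm:indicators}
If \eqref{eq:value} also holds for all $i$ in Proposition \ref{prop:count}, then $\Pr(Y=\sigma(i))=p_i$ for all $i\in\N$.
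\end{theorem}

\begin{IEEEproof}
Let $q_i=\Pr(Y=\sigma(i))$. Then $h_b(q_i)=H(B_i)=h_b(p_i)$, so by (F2) either $q_i=p_i$ or $p_i+q_i=1$. Suppose $q\ne p$. Since both sum to $1$, they differ at two distinct indices $i,j$, and then
\[
p_i+q_i+p_j+q_j=2.
\]
This is the whole mass of $p$ and $q$ together. So $p_k=0$ for any third index $k$, a contradiction.
\end{IEEEproof}

The main theorem of \cite{TCG13} now follows by discarding all but $n$ of the auxiliary variables.

\begin{theorem}[Thakor, Chan and Grant]\label{thm:main}
Let $X$ have a positive distribution on $\N$, and let $Y$ have at most $n$ outcomes. Suppose that there are random variables $Y_a$, $a\in\PN$, with
\begin{align*}
H(Y_a,\ a\in\alpha)&=H(X^*_a,\ a\in\alpha) &&\text{for all }\alpha\subseteq\PN,\\
H(Y_a\mid Y)&=0 &&\text{for all }a\in\PN.
\end{align*}
Then there is a bijection $\sigma:\N\to\Y$ with $\Pr(Y=\sigma(i))=\Pr(X=i)$ for all $i$.
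\end{theorem}

\begin{IEEEproof}
The case $n=1$ is trivial. If $n=2$, then $H(Y_{\{2\}})=h_b(p_2)>0$. So $Y$ has two outcomes and is equivalent to $Y_{\{2\}}$, and (F2) gives the result.

For $n\ge3$, put $B_1=Y_{\{2,\ldots,n\}}$ and $B_i=Y_{\{i\}}$ for $i\ge2$. Since $X^*_{\{2,\ldots,n\}}=1-A_1$ and $X^*_{\{i\}}=A_i$, the $B_i$ have the same joint entropies as the $A_i$. Conditional entropies are differences of joint entropies, so Proposition \ref{prop:properties} shows that the $B_i$ satisfy \eqref{eq:value}--\eqref{eq:two}. Theorem \ref{thm:indicators} completes the proof.
\end{IEEEproof}

{\bf Remark:} For $n\ge3$, the proof uses $n$ auxiliary variables and $O(n^2)$ of their joint entropies. Only the $n$ numbers in \eqref{eq:value} are needed exactly. For the remaining conditions, it matters only whether a conditional entropy vanishes.

\subsection{Extension to Random Vectors}\label{sec:vector}

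For vectors, one wants a separate relabelling of each component. The components must then appear in the entropy constraints, as observed in \cite[Example 1]{TCG16}. They are missing from the hypotheses printed in \cite[Section IV-B]{TCG13}, and the next example shows that they are needed even for positive distributions.

\begin{example}
Let $X=(X_1,X_2)$ on $\{1,2,3\}^2$ have mass $2/11$ at $(1,1)$ and at $(1,2)$, and mass $1/11$ elsewhere. Obtain $Y$ from $X$ by exchanging the outcomes $(1,2)$ and $(2,2)$. Every function of $X$ is also a function of $Y$, so the same auxiliary variables serve for both. Yet the two heavy outcomes share their first component for $X$ and not for $Y$. No relabelling of the separate components can change this.
\end{example}

With the components included, the indicators again suffice. The following is the vector theorem of \cite{TCG16} with fewer auxiliary variables. We state explicitly the support bound, which is needed there to invoke the scalar theorem.

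\begin{theorem}[Random vectors]\label{thm:vector}
Let $X=(X_1,\ldots,X_m)$ and $Y=(Y_1,\ldots,Y_m)$ have finite supports $\X$ and $\Y$ with $|\Y|\le|\X|$. For $x\in\X$, let $A_x$ be the indicator of the event $X=x$. Suppose that there are random variables $B_x$, $x\in\X$, with
\begin{equation}\label{eq:vector}
H\bigl((B_x)_{x\in\alpha},(Y_l)_{l\in\tau}\bigr)=H\bigl((A_x)_{x\in\alpha},(X_l)_{l\in\tau}\bigr)
\end{equation}
for all $\alpha\subseteq\X$ and $\tau\subseteq\{1,\ldots,m\}$. Then there are bijections $\sigma_l$ from the support of $X_l$ onto that of $Y_l$ such that $(\sigma_1(X_1),\ldots,\sigma_m(X_m))$ has the same distribution as $Y$.
\end{theorem}

\begin{IEEEproof}
Taking $\tau=\{1,\ldots,m\}$ in \eqref{eq:vector} gives $H(B_x|Y)=H(A_x|X)=0$. Taking $\tau=\emptyset$, we obtain a probability-preserving bijection $\sigma:\X\to\Y$ such that each $B_x$ is equivalent to the indicator of $Y=\sigma(x)$. This follows from Theorem \ref{thm:indicators} when $|\X|\ge3$, and as in the proof of Theorem \ref{thm:main} when $|\X|\le2$.

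Fix a pair $\{x,x'\}$ in $\X$ and let $\alpha=\X\setminus\{x,x'\}$. The tuple $(A_z)_{z\in\alpha}$ separates every pair in $\X$ except $\{x,x'\}$. Likewise, $(B_z)_{z\in\alpha}$ separates every pair in $\Y$ except $\{\sigma(x),\sigma(x')\}$. By (F1) and \eqref{eq:vector}, for each $l$,
\begin{align*}
x_l\ne x'_l
&\iff H(X_l\mid A_z,\ z\in\alpha)>0\\
&\iff H(Y_l\mid B_z,\ z\in\alpha)>0
\iff \sigma(x)_l\ne\sigma(x')_l .
\end{align*}
Hence the rule $\sigma_l(x_l)=\sigma(x)_l$ defines an injective map on the support of $X_l$. It maps onto the support of $Y_l$ because $\sigma$ maps onto $\Y$. Finally, $(\sigma_1(X_1),\ldots,\sigma_m(X_m))=\sigma(X)$, which is distributed as $Y$.
\end{IEEEproof}

\section{Conclusion}

We proved the characterization theorem of Thakor, Chan and Grant by counting the pairs of outcomes that each auxiliary variable separates. The argument reduces the number of auxiliary variables from $2^{n-1}-1$ to $n$ and applies to random vectors with any finite support. We have not tried to minimize this number, and it would be interesting to know how far below $n$ it can be taken.

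\end{document}
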